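# SPONTANEOUS MAGNETIZATION OF THE CRITICAL $O(N)$ SIGMA MODEL ON OPEN THREE-MANIFOLDS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study the large $N$ gap equations of the $O(N)$ sigma model at the critical coupling on an arbitrary non-compact three-manifold, with no symmetry ansatz and no condition at infinity. We construct a saddle point whose magnetization $b_+$ dominates that of every other one, and show that the saddle point is unique when $b_+=0$. We prove sharp upper and lower bounds on $b_+$ in terms of curvature. On an arbitrary domain of $S^3$ we determine $b_+$ up to universal factors: it is the Riesz capacity $C_{5/3,3/2}$ of the inverted complement. This gives a necessary and sufficient condition on these conformal classes for symmetry breaking at the critical point.

## 1. Introduction

Guruswamy, Rajeev and Vitale [1] computed the uniform large $N$ saddle point of the critical sigma model on $\Sigma\times\mathbb R$ for three surfaces of constant curvature. The flat torus gives a massive saddle and the sphere a massless one, while the hyperbolic plane gives a spontaneous magnetization. They concluded that the conformal class governs the critical state.

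Other known saddle points also rely on a large symmetry group. Examples are the half-space and $H^3$ [2,3], the complement of a line [4], and squashed spheres [5]. Less symmetric backgrounds have been treated by expansions [6]. To our knowledge there has been no existence theorem, uniqueness theorem or criterion for symmetry breaking on general open manifolds.

Let $(M,g)$ be a connected non-compact three-manifold without boundary, not necessarily complete. Our results are as follows.

**(A)** *There is a conformally covariant saddle point $(\sigma_+,b_+)$ such that every saddle point satisfies $|b|\le b_+$. Either $b_+>0$ everywhere, or $b_+\equiv0$ and the saddle point is unique.*

In the first case we say that $M$ *orders*.

**(B)** *Let $M$ be complete and $\kappa\ge0$. If ${\rm Ric}\ge-2\kappa^2$, then $b_+^2\le\kappa/4\pi$. If $M$ is simply connected with sectional curvature at most $-\kappa^2$, then $b_+^2\ge\kappa/4\pi$.*

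*For $M=\Sigma\times\mathbb R$, we have $b_+^2\le\kappa b_*^2$ if the curvature of $\Sigma$ is at least $-\kappa^2$. We have $b_+^2\ge\kappa b_*^2$ if $\Sigma$ is simply connected with curvature at most $-\kappa^2$. Here*
$$b_*^2=\frac1{4\pi}\Big[\frac12+\int_0^\infty\frac{k(1-\tanh\pi k)}{\sqrt{k^2+1/4}}\,dk\Big].\tag{1}$$
*If $\Sigma$ is closed, then $b_+=0$ for every metric on $\Sigma$.*

The bounds are attained on $H^3$ and $H^2\times\mathbb R$.

For a positive measure $\mu$ and a compact set $E$ in $\mathbb R^3$, put
$$W\mu(z)=\int_0^\infty\mu(B(z,r))^2\,\frac{dr}{r^2},\qquad {\rm cap}\,E=\sup\{\mu(E):\ {\rm supp}\,\mu\subset E,\ W\mu\le1\text{ on }\mathbb R^3\}.\tag{2}$$
By the Hedberg–Wolff theorem, cap is comparable to the Riesz capacity $C_{5/3,3/2}$ [7]. Let $\iota_x(y)=(y-x)/|y-x|^2$.

**(C)** *Let $M=S^3-K$ be connected, where $K\subset S^3=\mathbb R^3\cup\{\infty\}$ is compact and non-empty. There is a universal constant $C$ such that, in the flat metric,*
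$$C^{-1}\,{\rm cap}\,\iota_x(K)\le b_+(x)\le C\,{\rm cap}\,\iota_x(K),\qquad x\in M\cap\mathbb R^3.\tag{3}$$
*Thus $M$ orders if and only if $K$ has positive capacity. Otherwise the only saddle point is $\sigma=0$, $b=0$.*

The closest mathematical precedent is the local equation $\Delta u=u^5$. Its maximal solution is due to Loewner and Nirenberg [8] and is governed by a different capacity, $C_{2,5/4}$ [9]. The gap equations are non-local. We compare their solutions by combining the ratio argument of the Ahlfors–Yau Schwarz lemma [10] with Rayleigh's monotonicity principle. We also use a variational bound on the regular part of a Green's function, in the spirit of Ref. 11, and a test function technique from Ref. 12. The alternative in (A) is analogous to the Lebowitz–Martin-Löf theorem for the Ising model [13].

All our statements concern the gap equations at $N=\infty$. We make no claim about finite $N$.

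## 2. Large $N$ gap equations on an open manifold

Let $L=-\Delta+R/8$ be the conformal laplacian. For $\sigma\in L^\infty_{\rm loc}$ put $H=L+\sigma$, with quadratic form $Q$. We call $H$ *subcritical* on a connected open set $U$ if it has a minimal positive Green's function $G=G^U$ there. The regular part of $G$ is
$$\tau(x)=\lim_{y\to x}\Big[G(x,y)-\frac1{4\pi d(x,y)}\Big]=\int_0^\infty\big[p_t(x,x)-(4\pi t)^{-3/2}\big]dt,\tag{4}$$
where $p_t$ is the Dirichlet heat kernel of $H$. This is the zeta regularized $G(x,x)$ of Ref. 1. At the critical coupling the gap equations are
$$Hb=0,\qquad \tau+|b|^2=0.\tag{5}$$
A *saddle point* is a solution of (5) with $H$ subcritical on $M$. We allow $b$ to be any continuous map into $\ell^2$, so the magnetization may vary in direction as well as in size.

A *subsolution* is a pair $(\sigma,\beta)$ with $H$ subcritical and
$$H\beta\le0\ \text{ weakly},\qquad \tau+\beta^2\le0.$$
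Here $\beta\ge0$ is locally Lipschitz, and is $C^{1,\alpha}$ where it is positive. For any saddle point, $(\sigma,|b|)$ is a subsolution, because $|b|$ is the supremum of the solutions $\langle b,e\rangle$ over unit vectors $e$.

A *smooth domain* is a connected, relatively compact open set with smooth non-empty boundary. For a kernel $A$ we write $A(f,f)=\iint fAf$. We use the following standard linear facts [14].

(i) The kernel $G-1/4\pi d$ is continuous, and
$$G(f,f)=\sup_{\psi\in C_c^\infty(U)}\{2\langle f,\psi\rangle-Q(\psi)\}.\tag{6}$$
On a smooth domain $D\Subset U$ the operator $H$ is coercive. The kernel $G^U-G^D$ is strictly positive and positive semidefinite, and it decreases to zero locally uniformly as $D\uparrow U$. Also, $G$ decreases when $\sigma$ increases.

(ii) On a smooth domain the resolvent identity gives
$$\tau_\sigma(x)-\tau_{\sigma'}(x)=\int G_\sigma(x,y)G_{\sigma'}(x,y)(\sigma'-\sigma)(y)\,dy.\tag{7}$$

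(iii) Under $g\to\Omega^4g$, the substitutions $\sigma\to\Omega^{-4}\sigma$ and $b\to\Omega^{-1}b$ give $\tau\to\Omega^{-2}\tau$. They preserve saddle points and subsolutions.

(iv) For a coercive operator with smooth coefficients on $\bar D$, the function $\tau^D$ is smooth. It depends continuously, in $C^\infty_{\rm loc}$, on the coefficients. It tends to $-\infty$ at $\partial D$, locally uniformly in the coefficients.

(v) On a complete manifold of bounded geometry, with $\sigma=T$ a large constant, the heat kernel expansion gives $\tau=-\sqrt T/4\pi+O(T^{-1/2})$ uniformly in $C^2$.

## 3. Comparison of saddle points

Both comparisons below rest on one observation. For $i=1,2$, let $A_i-1/4\pi d$ be continuous near $(x_0,x_0)$, with diagonal $\rho_i$. Let $w\in C^{1,\alpha}$ have the local maximum $w(x_0)=1$. Then
$$A_2(f,f)\ge A_1(wf,wf)\ \text{ for all }f\text{ supported near }x_0\quad\Longrightarrow\quad\rho_2(x_0)\ge\rho_1(x_0).\tag{8}$$
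To see this, take for $f$ an approximate delta function of width $\delta$. Since $1-w=O(\delta^{1+\alpha})$ on its support, the singular parts of the two sides differ by $O(\delta^\alpha)$.

### *3.1. Magnetizations*

**(I)** *Let $H_i$ be subcritical on $U_i$, with $U_1\subset U_2$. On $U_1$ let $\beta_1>0$ and $\beta_2\ge0$ have the regularity above and satisfy $H_1\beta_1\ge0\ge H_2\beta_2$. If $\beta_2/\beta_1$ attains a positive maximum over $U_1$ at $x_0$, then $\tau_2(x_0)\ge\tau_1(x_0)$. If $\sigma_1$ is continuous, then also $\sigma_1(x_0)\ge{\rm ess\,liminf}_{x\to x_0}\sigma_2$.*

Normalize the maximum of $w=\beta_2/\beta_1$ to one. For $\psi\in C_c^\infty(U_1)$ and $\varphi=\psi/\beta_1$, integration by parts gives
$$Q_2(w\psi)\le\int\beta_2^2|\nabla\varphi|^2\le\int\beta_1^2|\nabla\varphi|^2\le Q_1(\psi).$$
By (6), $G_2(f,f)\ge G_1(wf,wf)$, so (8) applies. The last assertion follows from the strong maximum principle and
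$${\rm div}(\beta_1^2\nabla w)\ge(\sigma_2-\sigma_1)\beta_1\beta_2.$$

### *3.2. Two-point functions*

To control $\sigma$ we need the full two-point function and its regular part,
$$\Gamma(x,y)=G(x,y)+b(x)b(y),\qquad\rho=\tau+b^2.$$
Let $H_1$ be subcritical on $U_1$. Let $b_1$ be positive or identically zero, with $0\le H_1b_1\in L^\infty_{\rm loc}$. Let $U_2$ be a smooth domain on which $\sigma_2$ is bounded and $H_2$ is coercive. Let $b_2\in C^1(\bar U_2)$ be positive or identically zero, with $H_2b_2=0$.

**(II)** *Assume one of the following:*

*(a) $U_1\Subset U_2$ and $b_1\to\infty$ at $\partial U_1$;*

*(b) $U_2\Subset U_1$ and $b_2=0$.*

*If $\Gamma_2(x,y)>\Gamma_1(x,y)$ for some $x\ne y$, then $\rho_2(x_0)\ge\rho_1(x_0)$ at some $x_0\in U_1\cap U_2$. If the potentials are continuous, $x_0$ can be chosen so that also $\sigma_2(x_0)\le\sigma_1(x_0)$.*

We first derive an identity on a smooth domain $D$. Put $h=Hb$ and $u=\Gamma^D(\cdot,y)$. For $v=\psi+ab$ with $\psi\in C_c^\infty(D)$ and $a\in\mathbb R$, set
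$${\cal E}(v)=Q(\psi)+a^2,\qquad c=a/b(y).$$
If $b=0$ we take $a=c=0$. By (6),
$$\Gamma^D(f,f)=\sup_v\{2\langle f,v\rangle-{\cal E}(v)\}.\tag{9}$$
The function $\varphi=v/u$ vanishes at $y$ and equals $c$ on $\partial D$. It satisfies $-{\rm div}(u^2\nabla\varphi)=uHv-vHu$, where $Hu=\delta_y+b(y)h$. Multiply by $\varphi-c$ and integrate, using $v-cu=\psi-cG^D(\cdot,y)$. The result is
$$\int u^2|\nabla\varphi|^2+b(y)\int hu(\varphi-c)^2={\cal E}(v).\tag{10}$$
When $h=0$, this extends by density to all $\psi\in H^1_0(D)$.

Now take a large smooth domain $D\Subset U_1$, and put $u_1=\Gamma_1^D(\cdot,y)$ and $u_2=\Gamma_2(\cdot,y)$. The ratio $u_2/u_1$ tends to $1$ at $y$ and exceeds $1$ at $x$. In both cases it is less than $1$ outside a compact subset of $U_1\cap U_2$ independent of $D$. It therefore attains a maximum $t>1$ at a point $x_D\ne y$ of that subset.

Given a trial function $v_1$ for $\Gamma_1^D$, let $\varphi=v_1/u_1$, extended by its boundary value $c$ in case (a). Put $v_2=u_2\varphi/t$. This belongs to $H_0^1(U_2)+\mathbb Rb_2$. Indeed, it equals $c\,b_2(y)b_2/t$ on $\partial U_2$, and near $y$ we have $|\nabla(u_2/u_1)|\le C/d\in L^2$. By (10),
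$${\cal E}_2(v_2)=t^{-2}\int u_2^2|\nabla\varphi|^2\le\int_D u_1^2|\nabla\varphi|^2\le{\cal E}_1(v_1).$$
Near $x_D$ we have $v_2=wv_1$ with $w=u_2/(tu_1)$. Hence (9) and (8) give $\rho_2(x_D)\ge\rho_1^D(x_D)$. For continuous potentials, $\sigma_2(x_D)\le\sigma_1(x_D)$ as in (I). Letting $D\uparrow U_1$ and taking a limit point of $x_D$ proves (II).

## 4. Construction of the maximal saddle point

### *4.1. Finite coupling in a finite volume*

For a smooth domain $D\Subset M$ and $n\ge1$, we first solve
$$Hb=0,\qquad b|_{\partial D}=n,\qquad\sigma=n\big[\max(\tau^D,-n)+b^2\big],\tag{11}$$
with $b>0$ and $\sigma\in C(\bar D)$.

Fix $\Lambda>0$. For $\omega\in C(\bar D)$ with $-n\le\omega\le\Lambda$, consider
$$Lb+n(\omega+b^2)b=0,\qquad b|_{\partial D}=n.$$
Zero is a lower solution, and a large constant independent of $\Lambda$ is an upper solution. Thus there is a positive solution. It is unique, by the maximum principle for the ratio of two solutions.

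With $\sigma=n(\omega+b^2)$, the operator $H$ is coercive because $b>0$ on $\bar D$. By (7) and (iv), the map
$$\omega\mapsto\max(-n,\min(\tau^D_\sigma,\Lambda))$$
is continuous and compact. Schauder's theorem gives a fixed point.

It remains to remove $\Lambda$. Choose $T>0$ such that $L+T$ is coercive and $\tau^D_T\le-1$. Let $(L+T)b_T=0$ with $b_T=1$ on $\partial D$. If $b_T/b$ has its maximum at an interior point, then (I) gives $\tau^D_\sigma\le-1$ and $\sigma\ge T$ there, which forces $b\ge1$. At a boundary maximum, $b=n\ge1$. Hence $b\ge b_T/\max b_T$ on $D$.

So $b$ is bounded above and below independently of $\Lambda$. Since $G(x,y)/b(x)b(y)$ is the Green's function of $-{\rm div}(b^2\nabla)$, we have $G\le C/d$ independently of $\Lambda$ [15]. As $\sigma\ge-n^2$, equation (7) with $\sigma'=T$ bounds $\tau^D_\sigma$ from above independently of $\Lambda$. For large $\Lambda$ the fixed point therefore solves (11).

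Note that every solution of (11) satisfies $\rho\le\sigma/n$.

### *4.2. Bounds from above*

Let $B\Subset D$ be a smooth domain with defining function $s>0$. The metric $\hat g=s^{-2}g$ on $B$ is complete and has bounded geometry. For a large constant $T$, set
$$\bar\sigma=T/s^2,\qquad\bar b^2=-\bar\tau+2\bar\sigma/n,$$
where $\bar\tau$ belongs to $\bar H=L+\bar\sigma$ on $B$.

In the metric $\hat g$ the potential is $T$, and $\bar b^2$ becomes $\hat b^2=-\hat\tau_T+2T/(ns)$. By (v), both terms are positive. Their first two $\hat g$-derivatives are bounded by a constant times the terms themselves, uniformly in $n$ and in large $T$. Thus $|\hat L\hat b|\le C\hat b$. Fixing $T\ge C$ gives $\bar H\bar b\ge0$. Moreover $\bar b\to\infty$ at $\partial B$, and $\bar\rho=2\bar\sigma/n$.

Let $(\sigma,b)$ solve (11). At the maximum of $b/\bar b$, statement (I) gives
$$b^2\le\sigma/n-\tau^D\le\bar\sigma/n-\bar\tau<\bar b^2.$$
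If $\Gamma>\bar\Gamma$ somewhere, (IIa) gives a point at which $\bar\rho\le\rho\le\sigma/n\le\bar\sigma/n$, which is impossible. Therefore
$$b\le\bar b,\qquad\rho\le2T/(ns^2)\qquad\text{on }B.\tag{12}$$

### *4.3. Bounds from below*

For $-\Delta-k^2$ on the flat unit ball centred at $z$, with $0<k<\pi$, separation of variables gives
$$\tau(y)=\frac k{4\pi}\sum_{l\ge0}(2l+1)\frac{y_l(k)}{j_l(k)}\,j_l(k|y-z|)^2,$$
where $j_l,y_l$ are the spherical Bessel functions. At $k=\pi/2$ the $l=0$ coefficient vanishes and all others are negative. So $\tau$ has a non-degenerate maximum $0$ at $z$ and is negative elsewhere. Also $\partial_k\tau(z)=1/8$ there. The map $(k,z)\mapsto(\tau(0),\nabla\tau(0))$ thus has a non-degenerate zero at $(\pi/2,0)$.

Take normal coordinates at $x\in M$ and magnify them until the metric is sufficiently close to flat. By (iv) and degree theory, the zero persists. The perturbed $\tau$ is still non-positive: near $0$ because its Hessian is negative, and elsewhere by (iv).

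We obtain a small coordinate ball $U_2\ni x$ and a smooth potential $\sigma_0$ on it with $\tau_0\le0$ and $\tau_0(x)=0$. All bounds are uniform for $x$ in a compact set.

Put $\sigma_2=\sigma_0+C_1/n$. By (7), for large $n$ we have $\tau_2\le-cC_1/n$ on the compact set $\{\tau_0\ge-1\}$, with $c>0$ independent of $C_1$. Choosing first $C_1$ and then $n$ large gives
$$\tau_2<\sigma_2/n\ \text{ on }U_2,\qquad\tau_2(x)\ge-C/n.$$

We claim that $G_2\le\Gamma$. Otherwise (IIb) gives a point at which $\sigma\ge\sigma_2$ and $\rho\le\tau_2$. Since $b$ is bounded on $U_2$ by (12), the inequality $\sigma\ge\sigma_2$ excludes $\tau^D\le-n$ in (11) for large $n$. Then $\rho=\sigma/n>\tau_2$ at that point, a contradiction.

It follows that $\rho(x)\ge-C/n$, and in particular $\tau^D(x)>-n$ for large $n$. Combining this with (12), on each compact subset of $M$ we have
$$b\le C,\qquad|\sigma|\le C,\qquad\tau^D+b^2=\sigma/n\tag{13}$$
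for all large $D$ and $n$, with $C$ independent of both.

### *4.4. Removal of the cut-offs*

Let $(\sigma',\beta)$ be a subsolution on $M$, and fix $D$. We show that $\beta\le b$ on $D$ for large $n$. By (i), $\tau'^D\le-\beta^2-c$ on $D$ for some $c>0$.

For $n>\max_{\bar D}\beta$, a maximum of $\beta/b$ exceeding $1$ must be interior. At such a point (I) gives $\sigma\ge-C'$, where $C'=\|\sigma'\|_{L^\infty(D)}$. As $b<\beta$ there, this again excludes $\tau^D\le-n$ for large $n$. The other part of (I) then gives
$$-\beta^2-c\ge\tau'^D\ge\tau^D=\sigma/n-b^2\ge-C'/n-\beta^2,$$
which fails for $n>C'/c$.

By Lindelöf's theorem, the pointwise supremum of all subsolutions is that of a countable family $\beta_1,\beta_2,\dots$. Choose $D_j\uparrow M$ and $n_j\to\infty$ such that the solutions $(\sigma_j,b_j)$ of (11) dominate $\beta_1,\dots,\beta_j$ on $D_j$.

By (13), along a subsequence $\sigma_j\to\sigma_+$ weak-$*$ in $L^\infty_{\rm loc}$, and $b_j\to b_+$ in $C^1_{\rm loc}$. Then $H_+b_+=0$, and $b_+$ dominates every subsolution.

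On a fixed smooth domain $D$, the operators $H_j$ are uniformly coercive, by Harnack's inequality for $b_j$. The resolvent identity then gives local uniform convergence of $G_j^D-1/4\pi d$.

The kernels $G_j^{D_j}-G_j^D$ are non-negative and positive semidefinite, and they solve the homogeneous equation in each variable. Their diagonals are locally bounded by (13). A further subsequence therefore converges locally uniformly, for every $D$ in an exhaustion.

Thus $G_j^{D_j}$ converges to a positive fundamental solution $G_\infty$ of $H_+$, with regular part $-b_+^2$. Hence $H_+$ is subcritical. Letting $D\uparrow M$ shows that $G_\infty-G_+$ is a continuous positive semidefinite kernel, annihilated by $H_+$ in each variable. It can be written $\langle\xi(x),\xi(y)\rangle$ with $\xi:M\to\ell^2$ and $H_+\xi=0$.

Consequently $\sigma_+$ and the vector $(b_+,\xi)$ form a saddle point. The length of this vector is a subsolution, so it is at most $b_+$. This forces $\xi=0$. We conclude that $(\sigma_+,b_+)$ is a saddle point and that
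$$\beta\le b_+\quad\text{for every subsolution }(\sigma,\beta).\tag{14}$$

By Harnack's inequality, $b_+$ is positive everywhere or vanishes identically. In the second case every saddle point has $b=0$ and $\tau=0$. For two of them, $\tau_2^D<0=\tau_1$ on each smooth domain $D$. Then (IIb) gives $G_2^D\le G_1$, so $G_2\le G_1$. By symmetry $G_1=G_2$, and hence $\sigma_1=\sigma_2$.

In either case maximality determines $(\sigma_+,b_+)$, so it is conformally covariant by (iii). This proves (A). Since subsolutions restrict to subsolutions, (14) also shows that $b_+$ can only increase when $M$ is replaced by a subdomain.

## 5. Study of the magnetization on particular classes of manifolds

### *5.1. $\Sigma\times\mathbb R$ with $\Sigma$ closed, and homogeneous spaces*

Let $\Sigma$ be closed. By covariance, $b_+$ is independent of the coordinate $t\in\mathbb R$. If $b_+>0$, then
$$Q(b_+\varphi(t))=\int b_+^2\varphi'^2$$
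can be made arbitrarily small with $\varphi=1$ on $[-1,1]$. The supremum in (6) is then infinite, contrary to subcriticality. So $b_+=0$ and the saddle point is unique. In particular, the uniform saddles of Ref. 1 on the torus and the sphere have no non-uniform competitors.

On a homogeneous space $b_+$ is constant, and a non-zero constant solves $Hb=0$ exactly when $H=-\Delta$. Therefore
$$b_+^2=\max(0,-\tau_\Delta),\tag{15}$$
where $\tau_\Delta$ is (4) for $-\Delta$, taken to be $+\infty$ if there is no Green's function.

On $H^3$ of curvature $-\kappa^2$ this gives $\kappa/4\pi$. On $H^2\times\mathbb R$ it gives (1), since
$$p_t(x,x)=(4\pi t)^{-1/2}\int_0^\infty e^{-t(k^2+1/4)}\,k\tanh\pi k\,\frac{dk}{2\pi}.$$
The ordered saddle of Ref. 1 is therefore the maximal one.

### *5.2. Spaces of variable curvature*

We use the heat kernel comparison theorems [16]. On a complete simply connected manifold of curvature at most $-\kappa^2$, the heat kernel is at most that of the hyperbolic model. Under the corresponding lower bound on Ricci curvature, the Dirichlet heat kernel of a ball, based at its centre, is at least that of the model ball.

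The first theorem, applied to $M$ or to $\Sigma$, gives $\tau_\Delta\le-\kappa/4\pi$ or $\tau_\Delta\le-\kappa b_*^2$. The corresponding constant is a subsolution with $H=-\Delta$. The lower bounds in (B) follow from (14).

Now let ${\rm Ric}\ge-2\kappa^2$. There is a smooth proper function $f\ge0$ with $|\nabla f|,|\Delta f|\le C_0$ [17]. For $P\ge1$ and $a>0$, on a component $U$ of $\{f<P\}$ put
$$s=1-f/P,\qquad\bar\beta=a/s,\qquad\bar H=-\Delta+\delta^2/s^2,\qquad\delta^2=(C_0+2C_0^2)/P.$$
Then $\bar H\bar\beta\ge0$, and $\bar\beta\to\infty$ at $\partial U$.

The ball of radius $\ell=s(x)P/(2C_0)$ about $x$ lies in $U$. On it the potential is at most $\nu^2$, with $\nu=2\delta/s(x)$. The second comparison theorem gives
$$-\bar\tau(x)\le\frac{\sqrt{\kappa^2+\nu^2}\,\coth(\ell\sqrt{\kappa^2+\nu^2})}{4\pi}\le\frac{\kappa+\nu+1/\ell}{4\pi}=\frac{\kappa+\epsilon/s(x)}{4\pi},\tag{16}$$
where $\epsilon=2\delta+2C_0/P$ tends to zero as $P\to\infty$.

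If $a^2>\kappa/4\pi$, then $\bar\tau+\bar\beta^2\ge0$ on $U$ for large $P$. Applying (I) at the maximum of $b_+/\bar\beta$ gives $b_+\le a/s$. Letting $P\to\infty$ gives $b_+\le a$.

For $\Sigma\times\mathbb R$, fix $a^2>\kappa b_*^2$. There is an $s_0>0$, independent of large $P$, such that (16) gives $\bar\tau+\bar\beta^2\ge0$ where $s\le s_0$. Where $s\ge s_0$, compare instead on the product of a disc of radius $\ell/2$ and an interval of length $\ell$. There $\nu+1/\ell\le\epsilon/s_0\to0$, so the model value of $-\tau$ tends to $\kappa b_*^2<a^2$. The same argument then applies, and (B) is proved.

In particular, no complete manifold with ${\rm Ric}\ge0$ orders.

### *5.3. $S^3-K$: the lower bound*

We apply the inversion $\iota_x$. By (iii), the problem becomes that on $S^3-E$ with $E=\iota_x(K)\subset\mathbb R^3$. The number $b_+(x)$ becomes the coefficient $q$ in $b_+(y)\sim q/|y|$ at infinity.

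Write $G_0(y)=1/(4\pi|y|)$. We need the convolution formula
$$|y|^{-2}*|y|^{-2}=\pi^3|y|^{-1}\tag{17}$$
and its image under inversion, the star-triangle identity
$$\int\frac{|a-c|\,dz}{|z-a|^2|z-c|^2|z-y|^2}=\frac{\pi^3}{|y-a||y-c|},\qquad a\ne c.$$

Let $\mu$ be supported on $E$ with $W\mu\le\epsilon_0$, a small universal constant. Such a measure has no atoms. Put $u=G_0*\mu$ and
$$\sigma(z)=\frac2{\pi^3}\iint\frac{|a-c|\,d\mu(a)\,d\mu(c)}{|z-a|^2|z-c|^2}\ge0.$$
The two identities give
$$G_0^2*\sigma=2u^2,\qquad G_0*\sigma=\frac8{\pi^2}\,|y|^{-2}*u^2.\tag{18}$$

Fix $z$. Let $a_i=2^{-i/2}\mu(B(z,2^i))$, and let $S_j$ be the shell $2^{j-1}\le|y-z|<2^j$. Use Minkowski's inequality for the part of $\mu$ in $B(z,2^{j+1})$ and a pointwise bound for the rest. This gives
$$2^{-j}\|u\|_{L^2(S_j)}\le C\sum_{i>j}2^{(j-i)/2}a_i.$$
By Young's inequality and (18),
$$G_0*\sigma(z)\le C\sum_i a_i^2\le C'W\mu(z).$$
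We fix $\epsilon_0$ so that the right side is at most $1/4$.

The triangle inequality implies
$$G_0(y-z)G_0(z-y')\le G_0(y-y')\,[G_0(y-z)+G_0(z-y')].$$
Hence $G_0\sigma G_0\le G_0/2$ as kernels. The Born series for $-\Delta+\sigma$ therefore converges to a kernel $G$ with $G_0/2\le G\le G_0$. Its regular part at $y\notin E$ is
$$-\int G_0(y-z)\sigma(z)G(z,y)\,dz\le-\tfrac12\,G_0^2*\sigma(y)=-u(y)^2.$$

The function $\beta=G\mu$ satisfies $H\beta=0$ off $E$, and $u/2\le\beta\le u$. Since $\sigma=O(|y|^{-4})$ and $G,\beta=O(|y|^{-1})$, all three extend across infinity after inversion. The minimal Green's function of $S^3-E$ is at most $G$. Thus $(\sigma,\beta)$ is a subsolution.

By (14), $q\ge\mu(E)/8\pi$. Taking the supremum over $\mu$ gives
$$q\ge\frac{\sqrt{\epsilon_0}}{8\pi}\,{\rm cap}\,E.$$

### *5.4. $S^3-K$: the upper bound*

We now construct from the saddle point a measure on $E$ of mass $4\pi q$ whose potential $W\mu$ is universally bounded.

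Take smooth compact neighbourhoods $E_j\downarrow E$, and let $M_j$ be the component of $S^3-E_j$ containing infinity. Let $(\sigma,b)$ be the maximal saddle point of $M_j$. Its coefficient satisfies $q_j\ge q$.

We first show that $\sigma\ge0$. The exterior of a ball $B(y_0,r)$ in $S^3$ is conformal to $H^3$, so by (15) it has
$$b_+^2=\frac{r}{2\pi(|y-y_0|^2-r^2)}.$$
Comparison with balls touching $\partial M_j$ from outside shows that $b\to\infty$ there.

Apply (IIa) with $\sigma_2=b_2=0$, taking for $U_2$ the complement in $S^3$ of a small ball inside $E_j$. As $\rho_2<0=\rho_1$, we get $G_2\le\Gamma$. Shrinking the ball gives $G_0\le\Gamma$.

The non-negative function $\Gamma(\cdot,y)-G_0(\cdot-y)$ vanishes at $y$ and has laplacian $\sigma\Gamma(\cdot,y)$. At a Lebesgue point $y$ of $\sigma$, its mean over the sphere of radius $r$ is $\sigma(y)r/8\pi+o(r)$. Hence $\sigma\ge0$ almost everywhere.

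Choose a smooth domain $U\Subset M_j$ containing infinity, with $\partial U$ within distance $1/j$ of $\partial M_j$. On $U$ the potential is bounded and is $O(|y|^{-4})$. Let $\gamma$ solve
$$H\gamma=0\ \text{ in }U,\qquad\gamma|_{\partial U}=0,\qquad\gamma(\infty)=1,$$
and extend it by zero. Then $0\le\gamma\le1$, and $\gamma$ vanishes linearly at $\partial U$ by Hopf's lemma. Define
$$\chi=\gamma^{3/5},\qquad F=\chi b,\qquad\mu=b\,|\nabla\gamma|\,dS\ \text{ on }\partial U,$$
with $F=0$ outside $U$.

The current $J=\gamma\nabla b-b\nabla\gamma$ is divergence free, with flux $-4\pi q_j$ at infinity. Therefore
$$\mu(\partial U)=4\pi q_j,\qquad\int\eta\,d\mu=\int_UJ\cdot\nabla\eta\quad\text{for }\eta\in C_c^\infty(\mathbb R^3).\tag{19}$$

*The gap equation bounds $F$.* Let $f\ge0$ be a radial approximate delta function at $y\in U$, and put $v=G_0*f$. Since $\chi\in H^1_{\rm loc}$ and $v$ decays at infinity, $\chi v$ is a limit in energy of admissible functions in (6). Moreover,
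$$Q(\chi v)=\int v^2(|\nabla\chi|^2+\sigma\chi^2)+\int\chi^2vf.$$
Thus
$$G^U(\chi f,\chi f)-\int\chi^2vf\ge-\int v^2(|\nabla\chi|^2+\sigma\chi^2).$$
The left side is the integral against $f(z)f(z')$ of
$$\chi(z)\chi(z')(G^U-G_0)-\tfrac12(\chi(z)-\chi(z'))^2G_0,$$
so it tends to $\chi(y)^2\tau^U(y)$.

On the right side, $v\le G_0(\cdot-y)$ by Newton's theorem. We also have
$$|\nabla\chi|^2=\tfrac9{25}\gamma^{-4/5}|\nabla\gamma|^2,\qquad\Delta(\chi^2)=\tfrac6{25}\gamma^{-4/5}|\nabla\gamma|^2+\tfrac65\sigma\chi^2.$$
There is no surface term in $\Delta(\chi^2)$, because $\nabla(\chi^2)$ vanishes on $\partial U$. Since $b^2\le-\tau^U$, we obtain
$$F^2\le\tfrac32\,G_0^2*\Delta(\chi^2).$$
Finally, $G_0*\Delta(\chi^2)=1-\chi^2\le1$. By (17),
$$\int\frac{F(y)^2}{|y-z|^2}\,dy\le\frac{3\pi^2}8\qquad\text{for all }z\in\mathbb R^3.\tag{20}$$

*The function $F$ bounds $\mu$.* Write $w=b/\gamma$, so that $J=\gamma^2\nabla w$. Let $\eta$ equal $1$ on $B(z,r)$ and vanish outside $B(z,2r)$, with $|\nabla\eta|\le2/r$.

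Test ${\rm div}J=0$ with $\eta^2w^{-1/4}$, which vanishes on $\partial U$ and has an integrable gradient. The Cauchy–Schwarz inequality gives
$$\int\eta^2\gamma^2w^{-5/4}|\nabla w|^2\le64\int\gamma^2w^{3/4}|\nabla\eta|^2.$$
Using (19) and Cauchy–Schwarz again,
$$\int\eta^2d\mu\le16\Big(\int\gamma^2w^{3/4}|\nabla\eta|^2\Big)^{1/2}\Big(\int\gamma^2w^{5/4}|\nabla\eta|^2\Big)^{1/2}.$$
Here $\gamma^2w^{5/4}=F^{5/4}$, and $\gamma^2w^{3/4}\le F^{3/4}$ because $\gamma\le1$. Hölder's inequality now yields
$$\mu(B(z,r))^2\le\frac Cr\int_{B(z,2r)}F^2.$$
Integrating against $dr/r^2$ and using (20), we find $W\mu\le C_2$ everywhere, with $C_2$ universal.

Scale $\mu$ down to mass $4\pi q$ and let $j\to\infty$. A weak limit is supported on $E$ and has the same mass. It satisfies $W\mu\le C_2$ by Fatou's lemma. Therefore
$$4\pi q\le\sqrt{C_2}\;{\rm cap}\,E,$$
which completes the proof of (3).

The capacity vanishes on sets of finite $\tfrac12$-dimensional Hausdorff measure, and is positive on sets of dimension greater than $\tfrac12$ [7]. A set of zero capacity is therefore polar for the laplacian. In that case $\sigma=0$, $b=0$ solves (5), and it is the only solution by (A). This proves (C), which includes $\mathbb R^3$ and $S^2\times\mathbb R$ as the cases where $K$ has one or two points.

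The threshold $\tfrac12$ is the scaling dimension of $\phi$, as power counting for a localized magnetic field suggests [4]. At the threshold the criterion differs from the classical one. The domain $S^3-K$ carries a conformal metric of scalar curvature $-1$, not necessarily complete, exactly when $C_{2,5/4}(K)>0$ [9]. There are Cantor sets with $C_{2,5/4}(K)>0$ and $C_{5/3,3/2}(K)=0$ [7]. Their complements admit such a metric, but do not order.
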